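\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\SetAlgoNoLine
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A lexicographic approach to nonrepetitive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thue, nonrepetitive sequence, lists, lexicographic order}

\begin{abstract}
A sequence in which no block is immediately followed by a copy of itself is called \emph{nonrepetitive}. Given any $4$-element sets $L_1,\ldots,L_n$, one can find a nonrepetitive sequence $s_1\ldots s_n$ with $s_i\in L_i$. This theorem has been proved by the local lemma, by entropy compression, by counting, and with a potential function. We give a proof that involves no estimates at all. The terms are chosen from left to right, and at each step the dictionary order points to at most two symbols to be avoided. A few lines show that any repetition in the result would contain a shorter one. Since only two symbols are avoided, sets of size $3$ are already enough. This optimal bound was recently obtained by Rosenfeld with the help of a computer.
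\end{abstract}

\maketitle

\section{Introduction}

By a \emph{block} of a sequence we mean a nonempty string of its consecutive terms. A block of the form $XX$, where $X$ has length $h$, is a \emph{repetition} of size $h$, and a sequence with no such block is \emph{nonrepetitive}. Thus $3121213$ has the repetition $1212$, whereas $1213121$ has none. The second example also shows that a careless construction may get stuck, as appending any of $1,2,3$ to it creates a repetition. Nevertheless, Thue \cite{Thu06} constructed nonrepetitive sequences of every length over three symbols. With two symbols one cannot get beyond length three.

In the list version of the problem every position has its own set of admissible symbols. We say that $s_1\ldots s_n$ is \emph{chosen from} the lists $L_1,\ldots,L_n$ when each $s_i$ belongs to $L_i$. Grytczuk, Przyby\l o and Zhu \cite{GPZ11} showed, by a variant of the Lov\'asz local lemma, that a nonrepetitive sequence can be chosen from any lists of size $4$. The same statement is the main theorem of Grytczuk, Kozik and Micek \cite[Theorem~1]{GKM13}. They derive it by entropy compression, in the spirit of Moser and Tardos \cite{MT10}, and record the case of size $3$ as their Conjecture~1.

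Two shorter proofs for size $4$ appeared later, and they are the simplest we know of. Rosenfeld \cite{Ros20} considers the number $C_i$ of nonrepetitive sequences chosen from the first $i$ lists. He proves $C_{i+1}\geq 2C_i$ by induction, mapping the bad extensions injectively to shorter sequences and summing a geometric series. Rosenfeld and Shen \cite{RS25}, following Miller \cite{Mil12}, give exponential weights to all threatened repetitions and keep the total weight below $1$ by averaging. In both arguments the lists must have size at least $\beta^2/(\beta-1)$ for some $\beta>1$, so both stop at $4$.

Size $3$ was reached by Rosenfeld, first for lists contained in a common $4$-element set \cite{Ros22} and very recently for all lists \cite{Ros26}. His proof adds to the counting argument a system of weights, found and verified by computer, which controls the repetitions of size up to $21$.

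In this paper we show that none of this counting or weighing is needed. We follow a single sequence, built by an explicit rule that bans at most two symbols at each step. The correctness of the rule rests on two evident properties of the dictionary order. The same short argument therefore proves both the theorem and the conjecture of \cite{GKM13}.

The idea behind the rule comes from the proof of the ``runs'' theorem by Bannai, I, Inenaga, Nakashima, Takeda and Tsuruta \cite[Section~3]{BIINTT17}. They show that the period of every maximal repetition is the length of the longest Lyndon word starting at one of its positions, for one of two opposite orders of the alphabet. Such a Lyndon word ends just before the next lexicographically smaller suffix begins (see \cite{HR03,EF21}). A pair of opposite orders was used earlier by Crochemore and Perrin \cite{CP91}. Our argument is in essence a mirror image of the lemma of Bannai et al., proved directly for a shortest repetition. What we add is the observation that, in the mirror image, the two candidate periods are known \emph{before} the next symbol is chosen, so that both can be broken. No result from the papers above is used in the proof.

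Section~\ref{sec:algorithm} gives the rule and the whole proof. Section~\ref{sec:remarks} notes what else follows from it.

\section{The algorithm}\label{sec:algorithm}

Fix any linear order on the symbols and compare finite sequences as in a dictionary: the first difference decides, and a sequence precedes its proper extensions. For all finite sequences $U,V,X$ we have:
\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]
\item if $U<V$, then $XU<XV$;\label{prepend}
\item every sequence lying between $XU$ and $XV$ begins with $X$.\label{between}
\end{enumerate}
The second property holds because a sequence that does not begin with $X$ compares in the same way with all sequences that do.

Once $s_1,\ldots,s_i$ have been chosen, let
\[
W_i=s_is_{i-1}\ldots s_1
\]
be these terms read backwards, with $W_0$ empty. The sequences $W_0,W_1,\ldots$ are distinct, since their lengths differ. Algorithm~\ref{alg} recalls the last moment at which this reading was smaller than it is now, and the last moment at which it was larger. It then avoids the two symbols chosen at those moments.

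\begin{algorithm}[!ht]
\caption{Two bans per step}\label{alg}
\For{$i=0,1,\ldots,n-1$}{
take the largest $j<i$ with $W_j<W_i$, if there is one, and ban $s_{j+1}$\;
take the largest $j<i$ with $W_j>W_i$, if there is one, and ban $s_{j+1}$\;
$s_{i+1}\gets$ any element of $L_{i+1}$ not banned in this step\;
}
\end{algorithm}

For example, after $121312$ we have $W_6=213121$. The last smaller reading is $W_5=13121$ and the last larger one is $W_4=3121$. So $s_6=2$ and $s_5=1$ are banned, and the dead end $1213121$ is avoided.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $L_1,\ldots,L_n$ be sets with at least $3$ elements each. Then some sequence chosen from $L_1,\ldots,L_n$ is nonrepetitive. In particular, this holds for lists of size $4$.
\end{theorem}

\begin{proof}
At most two symbols are banned in each step, so Algorithm~\ref{alg} produces a sequence $s_1\ldots s_n$ chosen from the lists. Suppose that it has a repetition, and take one of the least size $h$, say
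\[
s_{m-h+1}\ldots s_m=s_{m+1}\ldots s_{m+h}.
\]
Exchanging $<$ and $>$ affects neither the algorithm nor \ref{prepend} and \ref{between}, so we may assume that $W_{m-h}<W_m$.

Let $W_i$ be the smallest of $W_m,\ldots,W_{m+h-1}$. The sequences $W_{i-h}$ and $W_i$ arise from $W_{m-h}$ and $W_m$ by putting the same $i-m$ symbols in front, so $W_{i-h}<W_i$ by \ref{prepend}. Hence the largest $j<i$ with $W_j<W_i$ exists, and $j\geq i-h$. In fact $j>i-h$, because $s_{i+1}$ equals $s_{i-h+1}$ but differs from the banned symbol $s_{j+1}$. Also $j<m$, by the choice of $i$. Thus $i<j+h<m+h$, and the choice of $i$ gives
\[
W_j<W_i<W_{j+h}.
\]

Put $X=s_{j+h}\ldots s_{i+1}$. These terms lie in the second half of the repetition, so also $X=s_j\ldots s_{i-h+1}$. Therefore both $W_j$ and $W_{j+h}$ begin with $X$, and by \ref{between} so does $W_i$. But then $W_{j+h}=XW_i$ begins with $XX$. Read forwards, this is a repetition in $s_1\ldots s_n$ of size $j+h-i$. Since $0<j+h-i<h$, this contradicts the minimality of $h$.
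\end{proof}

\section{Final remarks}\label{sec:remarks}

The algorithm never erases a term and never looks at a future list. It therefore works unchanged for infinitely many lists, even if an adversary reveals each list only after seeing the earlier choices. For $i\geq1$ one of the two bans comes from $j=i-1$ and is simply $s_i$. Rosenfeld \cite[Theorem~1.3]{Ros26} deduced from his computation that some polynomial-time rule, banning $s_i$ and one more symbol, prevents all repetitions. Algorithm~\ref{alg} is an explicit rule of this kind.

The proof applies to every possible output of the algorithm. Hence lists of size $k\geq3$ admit at least $(k-2)^n$ nonrepetitive sequences, which for $k=4$ recovers the bound $2^n$ of \cite{Ros20}. For $k=3$ this gives only existence, whereas \cite{Ros26} provides at least $c(5/4)^n$ sequences for an absolute constant $c>0$. Can an exponential bound be obtained from the dictionary order as well?

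The paper \cite{GKM13} also has separate results on two games in which an opponent supplies every second symbol. We have not treated them here, since the opponent need not respect the bans. It would be interesting to know whether a rule of the same kind wins these games.

\end{document}
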